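# Compact ordered spaces from their points: a short proof of the Marquès–Reggio theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquès and Reggio characterised the category of compact ordered spaces among poset-enriched pretoposes. We give a short, self-contained proof in which the equivalence is the functor of points. It uses only the definitions and textbook facts about compact Hausdorff spaces. The proof also shows that disjoint unions are needed only to supply an object with two distinct points, and that exactness is needed only for essential surjectivity.

## 1. Introduction

A *compact ordered space* [8] is a compact space $K$ with a partial order that is closed in $K\times K$. Such a space is Hausdorff. These spaces and their continuous monotone maps, ordered pointwise, form a poset-enriched category $\mathbf{KOrd}$. We give a new proof of the following theorem, whose terms are defined in §2.

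**Theorem A** (Marquès–Reggio [6]). *A poset-enriched category $\mathcal C$ is equivalent to $\mathbf{KOrd}$ if and only if:*

*(i) $\mathcal C$ is a non-degenerate pretopos;*

*(ii) its terminal object $1$ is a discrete generator;*

*(iii) every object is covered by an order-filtral object.*

### Previous work

The only earlier proof we know is the one in [6]. It has four stages:

1. It develops the internal language of poset-enriched pretoposes.
2. It proves an enriched Barr-type embedding theorem, which reconstructs an exact category from a projective cover.
3. It shows by a fixed-point argument that $\mathcal C$ is cocomplete, and so has tensors with all posets.
4. It represents the complemented upward subobjects by a tensor, and uses the Priestley duality functor to compare projective covers of $\mathcal C$ and $\mathbf{KOrd}$.

The category of compact Hausdorff spaces had been characterised earlier by Richter [9] and by Marra and Reggio [7]. See [2] for a constructive treatment.

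### What is new

Our proof needs none of these four stages. It establishes the following stronger form of the "if" direction.

**Theorem B.** *Let $\mathcal C$ be a non-degenerate coherent poset-enriched category satisfying (ii) and (iii), in which some object has two distinct points. Then $\mathcal C(1,-)$ lifts to a fully faithful functor $\mathcal C\to\mathbf{KOrd}$. If $\mathcal C$ is exact, this functor is an equivalence.*

We topologise the points of an object by taking its subobjects as the closed sets, as Marra and Reggio do in the unordered case [7, §3]. The obstacle in the ordered case is that order-filtrality describes only the closed *upsets*. It therefore does not immediately make this topology compact.

Proposition 4 removes the obstacle by showing that the points of the copower $S\cdot1$ form the space $\beta S$ of ultrafilters on $S$. The comparison map, and the idea of proving it injective by splitting a cover, come from [6], which builds on [9]. The new steps are to construct this map from just two distinct points, and to prove that it is *closed* for the subobject topology.

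After that, morphisms are recovered from their graphs and spaces from closed preorders. This last step is an ordered version of a standard argument about pretoposes (see [5] and [2, §2.2]). No result of [2, 5, 6, 7, 9] is assumed.

## 2. Definitions and topological background

The definitions are those of [6], but we compose from right to left. Categories, functors, limits and copowers are poset-enriched, so universal properties are isomorphisms of hom-posets. A functor is *fully faithful* if it induces isomorphisms of hom-posets. It is an *equivalence* if it is also essentially surjective. We use the axiom of choice.

**Subobjects.** A morphism $m$ is an *embedding* if $mu\le mv$ implies $u\le v$. Embeddings are monic and stable under pullback. A *subobject* of $X$ is an embedding into $X$, up to isomorphism. Subobjects form a poset $(\operatorname{Sub}(X),\subseteq)$ with top $\top$, and $f^*$ denotes pullback along $f$. A *surjection* is a morphism that factors through no proper subobject of its codomain. We say that $P$ *covers* $X$ if there is a surjection $P\to X$.

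**Coherent categories.** A category is *coherent* if:

- it has finite weighted limits;
- every morphism factors as a surjection followed by an embedding, called its *image*;
- surjections are stable under pullback;
- each $\operatorname{Sub}(X)$ has finite joins, including a bottom $\bot$, and pullback preserves them.

It is *non-degenerate* if $\bot\ne\top$ in $\operatorname{Sub}(1)$.

The finite weighted limits we use are finite products, pullbacks and inserters. The *inserter* of $f,g\colon X\to Y$ is the subobject $[f\le g]$ of $X$ through which a morphism $h$ factors exactly when $fh\le gh$.

**Pretoposes.** A *congruence* on $X$ is a subobject $R$ of $X\times X$ such that
$$[\pi_1\le\pi_2]\subseteq R\qquad\text{and}\qquad \pi_{12}^*R\wedge\pi_{23}^*R\subseteq\pi_{13}^*R .$$
A coherent category is *exact* if every congruence on every object $X$ equals $[e\pi_1\le e\pi_2]$ for some surjection $e\colon X\to Q$.

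A *disjoint union* of $X$ and $Y$ is a pair of embeddings $i\colon X\to W$ and $j\colon Y\to W$ with join $\top$, such that $[i\pi_1\le j\pi_2]=[j\pi_2\le i\pi_1]=\bot$ in $\operatorname{Sub}(X\times Y)$. A *pretopos* is an exact coherent category with disjoint unions.

**Points.** A *point* of $X$ is a morphism $1\to X$. We write $|X|=\mathcal C(1,X)$ for the poset of points. The object $1$ is a *discrete generator* if the copower $S\cdot1$ exists for every set $S$, and the canonical morphism $|X|\cdot1\to X$ is a surjection for every $X$. Here the copower is indexed by the underlying set of $|X|$. The coprojections of $S\cdot 1$ are written $\iota_s$, for $s\in S$.

**Order-filtral objects.** For a subobject $m\colon A\to X$, let ${\uparrow}A$ be the image of the second projection $[m\pi_1\le\pi_2]\to X$, where the inserter is taken in $A\times X$. Let $\operatorname{Up}(X)$ consist of the subobjects with $A={\uparrow}A$. Let $\operatorname{CU}(X)$ consist of those members of $\operatorname{Up}(X)$ that have a complement in $\operatorname{Sub}(X)$. The object $X$ is *order-filtral* if
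$$\Phi(U)=\{V\in\operatorname{CU}(X): U\subseteq V\}$$
defines an isomorphism from $\operatorname{Up}(X)$ to the poset of non-empty filters of $\operatorname{CU}(X)$ under reverse inclusion. The improper filter is allowed.

**Topology.** We use three standard facts.

**(T1)** A continuous map from a compact space to a Hausdorff space is closed. A closed continuous surjection is a quotient map.

**(T2)** Let $q\colon K\to L$ be a quotient map with $K$ compact Hausdorff. The following are equivalent: $L$ is Hausdorff; $q$ is closed; the relation $qx=qy$ is closed in $K\times K$ [3, Ch. I, §10.4].

**(T3)** The ultrafilters on a set $S$ form a compact Hausdorff space $\beta S$, with a basis of clopen sets $\widehat T=\{\mu:T\in\mu\}$ for $T\subseteq S$. The principal ultrafilters form a dense copy of $S$. Every map from $S$ to a compact Hausdorff space extends uniquely to a continuous map on $\beta S$ [4, Ch. III].

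## 3. The space of points

Throughout §§3–5, $\mathcal C$ satisfies the hypotheses of the first sentence of Theorem B. We use the same letter for a morphism and for the monotone map it induces on points.

For $A\in\operatorname{Sub}(X)$ we regard $|A|$ as a subposet of $|X|$. The universal properties of limits give
$$|X\times Y|\cong|X|\times|Y|,\qquad |f^*A|=f^{-1}|A|,\qquad |A\wedge B|=|A|\cap|B|,$$
and the points of $[f\le g]$ are the points $x$ with $fx\le gx$. The universal property of copowers gives:

$(*)$ A morphism $h\colon S\cdot1\to X$ factors through a subobject $A$ whenever all the points $h\iota_s$ lie in $|A|$.

**Lemma 1.** *Let $A,B\in\operatorname{Sub}(X)$ and $f,g\colon X\to Y$.*

*(a) $A\subseteq B$ if and only if $|A|\subseteq|B|$.*

*(b) $|\bot|=\varnothing$ and $|A\vee B|=|A|\cup|B|$.*

*(c) Surjections are onto on points. Hence the set of points of the image of $f$ is $f(|X|)$.*

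*(d) If $f\le g$ on points, then $f\le g$. If $f$ is an order-isomorphism on points, then $f$ is an isomorphism.*

*Proof.* (a) Suppose $|A|\subseteq|B|$, and let $m\colon A\to X$ be the embedding. By $(*)$, the surjection $|A|\cdot1\to A$ factors through $m^*B$. So $m^*B=\top$, that is, $A\subseteq B$. The converse is clear.

(b) Since $1$ has a single point, (a) and non-degeneracy show that $\operatorname{Sub}(1)$ is the two-element lattice. A point $x$ lies in $|A|$ exactly when $x^*A=\top$, and $x^*$ preserves finite joins.

(c) Let $f$ be a surjection and $y\in|Y|$. The pullback $X_y\to1$ of $f$ along $y$ is a surjection, so it does not factor through $\bot$. The pullback of $\bot$ is therefore a proper subobject of $X_y$. By (a), $X_y$ has a point, and this gives a preimage of $y$.

(d) If $f\le g$ on points, then $[f\le g]=\top$ by (a), so $f\le g$. Now let $f$ be an order-isomorphism on points. If $fu\le fv$, then $u\le v$ on points, so $u\le v$. Thus $f$ is an embedding. It contains every point of $Y$, so it is an isomorphism by (a). ∎

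**Lemma 2.** *The sets $|A|$, for $A\in\operatorname{Sub}(X)$, are the closed sets of a topology on $|X|$. Singletons are closed, every morphism induces a continuous closed map, and the points $\iota_s$ are dense in $|S\cdot1|$.*

*Proof.* Lemma 1(b) deals with finite unions. Let $T=\bigcap_i|A_i|\subseteq|X|$, and define $h\colon T\cdot1\to X$ by $h\iota_t=t$. By $(*)$, $h$ factors through every $A_i$, so its range on points is exactly $T$. By Lemma 1(c), $T$ is the set of points of the image of $h$. So we have a topology.

A point $x\colon1\to X$ is an embedding whose only point is $x$, so singletons are closed. A morphism $f$ is continuous because $f^{-1}|B|=|f^*B|$. It is closed by Lemma 1(c), applied to its restrictions to subobjects. Finally, if a subobject of $S\cdot1$ contains every $\iota_s$, then the identity factors through it by $(*)$. This proves density. ∎

Thus $A\mapsto|A|$ identifies $\operatorname{Sub}(X)$ with the lattice of closed subsets of $|X|$. By Lemma 1(c), $|{\uparrow}A|$ is the upward closure of $|A|$. Hence $\operatorname{Up}(X)$ consists of the closed upsets and $\operatorname{CU}(X)$ of the clopen upsets. Also, every principal upset ${\uparrow}x$ is closed.

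**Lemma 3.** *If $P$ is order-filtral, then:*

**(K)** *every family of clopen upsets of $|P|$ with the finite intersection property has a common point;*

**(S)** *any two distinct points of $|P|$ are separated by a clopen set.*

*Proof.* A family as in (K) generates a filter that does not contain $\varnothing$. This filter is $\Phi(U)$ for some $U$. Then $U$ is non-empty and is contained in every member of the family.

If $x\ne y$, then ${\uparrow}x\ne{\uparrow}y$, so $\Phi({\uparrow}x)\neq\Phi({\uparrow}y)$. Hence some clopen upset contains exactly one of $x$ and $y$. ∎

## 4. Copowers are ultrafilter spaces

**Proposition 4.** *For every set $S$, the space $|S\cdot1|$ is homeomorphic to $\beta S$, and its order is equality.*

*Proof.* For $T\subseteq S$, let $\overline T$ be the closure of $\{\iota_s:s\in T\}$ in $|S\cdot1|$.

*The sets $\overline T$ are clopen upsets.* Choose distinct points $a,b$ of some object $Z$, named so that $a\not\le b$. Define $\chi\colon S\cdot1\to Z$ by $\chi\iota_s=a$ for $s\in T$ and $\chi\iota_s=b$ otherwise. Since $\chi$ is continuous and singletons are closed, $\chi$ takes the value $a$ on $\overline T$ and the value $b$ on $\overline{S\setminus T}$. Since $\chi$ is monotone, there is no inequality $x\le y$ with $x\in\overline T$ and $y\in\overline{S\setminus T}$. By density, these two closed sets cover $|S\cdot1|$. They are therefore complementary, and $\overline T$ is a clopen upset.

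*The comparison map.* The assignment $T\mapsto\overline T$ preserves finite unions and, as just shown, complements. So it is a Boolean homomorphism, and
$$u(x)=\{T\subseteq S: x\in\overline T\}$$
is an ultrafilter for each point $x$. The map $u\colon|S\cdot1|\to\beta S$ is continuous because $u^{-1}(\widehat T)=\overline T$. It sends $\iota_s$ to the principal ultrafilter at $s$.

*The map $u$ is injective.* Take a surjection $e\colon P\to S\cdot1$ with $P$ order-filtral. Lifting each $\iota_s$ by Lemma 1(c) gives $\sigma\colon S\cdot1\to P$ with $e\sigma=\mathrm{id}$. If $x\ne y$, then $\sigma x\ne\sigma y$. By (S) and continuity of $\sigma$, some clopen $V\subseteq|S\cdot1|$ contains $x$ but not $y$. Put $T=\{s:\iota_s\in V\}$. Then $\overline T\subseteq V$, and $\overline{S\setminus T}$ is disjoint from $V$. So $V=\overline T$, and $T$ belongs to $u(x)$ but not to $u(y)$.

*The map $u$ is closed.* Let $F\subseteq|S\cdot1|$ be closed, and let $\mu$ lie in the closure of $u(F)$. Cover the subobject corresponding to $F$ by an order-filtral object $P'$. This gives a morphism $f\colon P'\to S\cdot1$ with $f(|P'|)=F$.

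For each $T\in\mu$, the neighbourhood $\widehat T$ of $\mu$ meets $u(F)$, so $\overline T$ meets $F$. The sets $f^{-1}(\overline T)$, for $T\in\mu$, are thus non-empty clopen upsets of $|P'|$, and they form a family closed under finite intersections. By (K) they have a common point $p$. Then $\mu\subseteq u(fp)$. Both are ultrafilters, so $\mu=u(fp)\in u(F)$.

*Conclusion.* The range of $u$ is closed and contains the principal ultrafilters, so $u$ is onto. Being a closed continuous bijection, $u$ is a homeomorphism. Finally, if $x\le y$, then $u(x)\subseteq u(y)$ because each $\overline T$ is an upset. Hence $u(x)=u(y)$, and $x=y$. ∎

## 5. Proof of Theorem B

**The functor.** For any $X$, the surjection $|X|\cdot1\to X$ induces a closed continuous surjection on points, by Lemmas 1(c) and 2. Its domain is compact Hausdorff by Proposition 4. So $|X|$ is compact Hausdorff, by (T1) and (T2).

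The order-isomorphism $|X\times Y|\to|X|\times|Y|$ is continuous, because the projections are. By (T1) it is a homeomorphism. Consequently:

$(**)$ The subobjects of $X\times Y$ correspond exactly to the closed subsets of $|X|\times|Y|$.

In particular the order of $|X|$ is closed, since it corresponds to $[\pi_1\le\pi_2]$. We obtain a functor $|{-}|\colon\mathcal C\to\mathbf{KOrd}$.

**Full faithfulness.** By Lemma 1(d), this functor is an order-embedding on hom-posets. Let $g\colon|X|\to|Y|$ be continuous and monotone. Its graph is closed, so by $(**)$ it equals $|G|$ for a subobject $G$ of $X\times Y$. Let $p_1\colon G\to X$ and $p_2\colon G\to Y$ be the projections. Since $g$ is monotone, $p_1$ is an order-isomorphism on points, hence invertible by Lemma 1(d). The morphism $p_2p_1^{-1}$ induces $g$.

**Essential surjectivity.** Suppose that $\mathcal C$ is exact. Let $K$ be a compact ordered space with underlying set $S$, and put $X=S\cdot1$. By Proposition 4 and (T3), there is a continuous surjection $q\colon|X|\to K$. The relation
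$$\{(x,y): qx\le qy\}$$
is a closed preorder on $|X|$. It contains the order of $|X|$, which is equality. By $(**)$ it corresponds to a subobject $R$ of $X\times X$. The two inclusions defining a congruence hold on points, so $R$ is a congruence by Lemma 1(a).

Exactness gives a surjection $e\colon X\to Q$ such that, for all $x,y\in|X|$,
$$ex\le ey\iff qx\le qy .$$
Both $e$ and $q$ are onto on points, so $ex\mapsto qx$ is a well-defined order-isomorphism $|Q|\to K$. Both are quotient maps by (T1), so this is also a homeomorphism. ∎

## 6. Proof of Theorem A

**Sufficiency.** Assume (i)–(iii). The two points $i,j$ of the disjoint union of $1$ with itself satisfy $[i\le j]=\bot\ne\top$ in $\operatorname{Sub}(1)$. They are therefore distinct, and Theorem B applies.

**Necessity.** The conditions are invariant under equivalence, so it suffices to check them in $\mathbf{KOrd}$. This is known (exactness is [1, Proposition 5.8]), and we include the verification for completeness.

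(i) A finite weighted limit is the closed subspace of a finite product cut out by the relevant equations and inequalities, with the product order. Testing on points shows that the embeddings are the continuous order-embeddings. By (T1), these are isomorphisms onto closed subspaces. So subobjects are closed subsets, their joins are unions, their pullbacks are preimages, and surjections are the onto maps. It follows that $\mathbf{KOrd}$ is coherent and non-degenerate. Disjoint unions are topological sums with incomparable summands.

A congruence on $K$ is a closed preorder $R$ containing the order of $K$. Let $e\colon K\to Q$ be the quotient by $R\cap R^{-1}$. By (T2), $Q$ is compact Hausdorff. The rule $ex\le ey\iff(x,y)\in R$ defines a partial order on $Q$. This order is closed, being the image of the compact set $R$. Hence $\mathbf{KOrd}$ is exact.

(ii) Order $\beta S$ by equality. By (T3), restriction $\mathbf{KOrd}(\beta S,K)\to K^S$ is a monotone bijection. It reflects the order, because $\{\mu:f\mu\le g\mu\}$ is closed and $S$ is dense. So $\beta S=S\cdot1$. When $S$ is the underlying set of $K$, the canonical map $\beta S\to K$ is onto.

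(iii) It remains to show that $\beta S$ is order-filtral. All its subsets are upsets, and every closed set is the intersection of its clopen supersets. Conversely, let $\mathcal F$ be a filter of clopen sets. By compactness, any clopen set containing $\bigcap\mathcal F$ contains a member of $\mathcal F$, and so belongs to $\mathcal F$. Thus $\mathcal F\mapsto\bigcap\mathcal F$ is a monotone inverse of $\Phi$. ∎

## 7. Remarks on the hypotheses

1. Order-filtrality is used only through (K) and (S). Theorem B therefore holds with (iii) replaced by the condition that every object is covered by one satisfying (K) and (S). This includes the variant for "compact separated" objects noted at the end of [6].

2. The assumption about two distinct points cannot be dropped from Theorem B. The full subcategory of $\mathbf{KOrd}$ on the empty space and the one-point space satisfies all the other hypotheses, including exactness.
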